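\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{theorem*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\tdeg}{\mathrm{tdeg}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\dv}{\mathrm{div}}

\begin{document}
\title[Tame limits of $p$-adic pluricanonical measures]{Tame limits of $p$-adic pluricanonical measures on wildly ramified varieties}
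\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth proper variety with a strict normal crossings model over a local field $K$ of residue characteristic $p$. A pluricanonical form on $X$ defines a measure on $X(K')$ for each finite extension $K'$. We determine all accumulation points, on the Berkovich space of $X$, of the associated probability measures as $K'$ exhausts the tame closure of $K$. They are combinations of Lebesgue measures on a canonical polyhedron, which can be disjoint from the Kontsevich--Soibelman skeleton. They depend on the ramification index modulo a power of $p$, and their dimension can jump when the ramification index crosses certain powers of the cardinality of the residue field. This answers a question of Jonsson and Nicaise. It also shows that their tame convergence theorem needs an additional hypothesis, which we determine exactly.
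\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a non-archimedean local field whose residue field has characteristic $p$ and cardinality $q$. Let $\theta$ be a pluricanonical form on a smooth proper $K$-scheme $X$ of pure dimension. If $K'/K$ is finite, then $\theta$ defines a measure on $X(K')$, and we write $m_{K'}$ for its image on the Berkovich space $X^{\an}$. Jonsson and Nicaise~\cite{JN} proved that, when $X$ has a log smooth model, suitable multiples of $m_{K'}$ converge to a Lebesgue measure on the Kontsevich--Soibelman skeleton $\Sk(X,\theta)$. This is the locus where the weight function $\wt_\theta$ is minimal~\cite{KS,MN}.

A wildly ramified variety has no log smooth model. What resolution of singularities provides is a strict normal crossings (snc) model, and such a model controls the tame extensions of $K$. Points over these extensions only see the \emph{temperate part} $X^t$, the closure in $X^{\an}$ of the set of tamely ramified divisorial points. In~\cite[\S8]{JN}, Jonsson and Nicaise ask whether some renormalization of the measures $m_{K'}$, or of the related Shilov measures, has a limit on $\Sk(X,\theta)\cap X^t$. On the basis of computations with abstract graphs, they suggest that the answer may depend on the ramification index modulo a power of $p$.

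The purpose of this paper is to answer that question completely. Fix an snc-model $\cX$ of $X$, with skeleton $\Sk(\cX)$. Let $w$ be the minimum of $\wt_\theta$ on $\Sk(\cX)\cap X^t$, and let $\Sigma$ be the polyhedron on which it is attained. Neither depends on $\cX$. Let $\cE^t_K$ be the directed set of finite extensions of $K$ in a tame closure $K^t$. For $K'\in\cE^t_K$, write $e$ for the ramification index, $f$ for the residue degree, and $Q=q^f$.

\begin{theorem*}
Assume that $X$ has an snc-model and a $K^t$-point. There exist a power $P$ of $p$, a set $D\subset\{0,\ldots,\dim\Sigma\}$ containing $\dim\Sigma$ and, for all $r\in(\Z/P\Z)^\times$ and $d\in D$, a rational number $j_r(d)\geq0$ and a non-zero sum $\lambda_{r,d}$ of Lebesgue measures on $d$-dimensional faces of $\Sigma$, such that
\[
Q^{ew}\,m_{K'}=\sum_{d\in D}e^d\,Q^{-j_r(d)}\,\lambda_{r,d}
+o\Big(\sum_{d\in D}e^d\,Q^{-j_r(d)}\Big)
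\]
in the weak sense, as $K'$ runs through the fields in $\cE^t_K$ with $e\equiv r\bmod P$.
\end{theorem*}

No relation between $e$ and $Q$ is assumed. All the data are computed explicitly from the multiplicities and weights of a suitable snc-model (Definition~\ref{def:data}). The theorem has the following consequences.

First, it determines all accumulation points of the probability measures proportional to $m_{K'}$. For each $r$, they form a path indexed by a Newton polygon built from the points $(d,j_r(d))$; see Theorem~\ref{thm:acc}. The dimension of the limit jumps whenever $e$ crosses $Q^\kappa$, for $\kappa$ a slope of this polygon. The first vertex of the polygon gives the limit of the Shilov measures, and that statement holds for any perfect residue field of characteristic $p$ (Theorem~\ref{thm:shilov}).

Second, if $\Sk(X,\theta)\cap X^t$ is non-empty, then it is equal to $\Sigma$, so that the limits live where Jonsson and Nicaise expected. But this intersection can be empty, already for a curve with a rational point, and then every limit lives outside the Kontsevich--Soibelman skeleton (Section~\ref{ss:off}).

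Third, \cite[Theorem 6.6.2(1)]{JN} asserts that a specific multiple of $m_{K'}$ always converges along $\cE^t_K$. This is not true in general; Corollary~\ref{cor:JN} gives a necessary and sufficient condition. The theorems of~\cite{JN} on log smooth models, on unramified extensions and on Shilov measures are not affected.

These results are unconditional for curves and surfaces, where snc-models exist by~\cite{CJS,CP}. In higher dimension the existence of an snc-model remains a hypothesis. Removing it is the other problem raised in~\cite[\S8]{JN}, and we have not solved that problem.

\subsection*{Examples: a quartic curve and a surface}
Take $K=\Q_3$, with valuation $v$. Let $X$ be the plane quartic defined by
\[
G=x^3y+xy^3-3x+9=0,
\]
and let $\theta=dx\wedge dy/dG$. For a random point of $X(K')$, the law of $v(x)$ tends to
\[
\tfrac35\,\delta_{1/3}+\tfrac25\,\delta_1\quad\text{if }e\equiv1\bmod3,
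\qquad\qquad
\delta_1\quad\text{if }e\equiv2\bmod3 .
\]
Thus no normalization of $m_{K'}$ has a non-zero limit along $\cE^t_K$.

A second phenomenon starts in dimension two. We construct a form on a product of two curves of genus two over $\Q_3$ for which, when $e\equiv2\bmod 3$, the measure $m_{K'}$ splits into two parts that concentrate on disjoint sets. Their masses are asymptotic to $1$ and to $3eQ^{-1/3}$. The limit therefore depends on the size of $e$ relative to $Q^{1/3}$, even within one residue class.

\subsection*{Related results}
\subsubsection*{Limits of measures}
Convergence to a Lebesgue measure on a skeleton was proved by Boucksom and Jonsson~\cite{BJ} for degenerations of complex manifolds, and by Jonsson and Nicaise~\cite{JN} over local fields. We rely on the logarithmic foundations in~\cite{JN}, and on their method of combining weak N\'eron models with the Lang--Weil estimates. Proposition~\ref{prop:compare} sharpens their estimate, so that it is asymptotically exact at every lattice point of the skeleton. This is needed because the dominant points need not lie on $\Sigma$: they lie at distance $O(1/e)$ from it.

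\subsubsection*{Zeta functions and jumps}
Sums over lattice points of skeleta also compute motivic zeta functions~\cite{BN,HN2}. For abelian varieties, the behavior of a volume form under tame base change is governed by the jumps of Edixhoven's filtration~\cite{Ed,HN1}, and the exponents $j_r(d)$ are analogous to the rounding errors that appear in that theory. The periodicity itself is an instance of Gomory's asymptotic theory of integer programs~\cite{Go}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} states the results that we use from the literature. The polyhedron $\Sigma$ is introduced in Section~\ref{sec:sigma}, and the lattice points near it are counted in Section~\ref{sec:lattice}. The Main Theorem and its consequences are proved in Section~\ref{sec:padic}. Shilov measures are treated in Section~\ref{sec:shilov}, and the examples in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}
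\subsection{Notation and conventions}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and uniformizer $\varpi$, whose residue field $k$ is perfect of characteristic $p>0$. We write $v$ for the valuation with $v(\varpi)=1$, and for its extensions. We keep the notation $\cE^t_K$ and $e$ of the introduction, and also $Q$ when $k$ is finite. The residue field of $K'$ is denoted by $k'$. Limits in $K'$ are taken along $\cE^t_K$ or a cofinal subset. In such a limit $e$ and $Q$ tend to infinity, and $e$ is eventually divisible by any given integer prime to $p$.

Throughout, $X$ is a smooth proper $K$-scheme of pure dimension $n$ with $X(K^t)\neq\emptyset$, and $\theta$ is an $m$-canonical form that is non-zero on every connected component. We assume that $X$ has an snc-model, that is, a regular proper flat model over $R$ whose special fiber has strict normal crossings support. The projection $(X\otimes_KK')^{\an}\to X^{\an}$ is denoted by $\pr$.

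When $k$ is finite, the measure on $X(K')$ attached to $g\,(dx_1\wedge\cdots\wedge dx_n)^{\otimes m}$ has density $|g|^{1/m}$. Here a uniformizer of $K'$ has absolute value $1/Q$, and the valuation ring of $K'$ has Haar measure one. The total mass of a measure $\mu$ is $\|\mu\|$. For a net of signed measures on $X^{\an}$, the notation $\mu_i=o(c_i)$ means that $c_i^{-1}\int\phi\,d\mu_i\to0$ for every continuous function $\phi$.

Numbered references to~\cite{JN} are to the arXiv version.

\subsection{Skeleta and weights}
Let $\cX$ be an snc-model, with $\cX_k=\sum_iN_iE_i$. Its skeleton is a subspace $\Sk(\cX)$ of $X^{\an}$, with a continuous retraction $\rho_{\cX}\colon X^{\an}\to\Sk(\cX)$. The vertices $x_i$ correspond to the components $E_i$, and the faces to the open strata of $\cX_k$. A face $\sigma$ with vertex set $I_\sigma$ is the simplex
\[
\sigma=\Big\{\alpha\in\R_{\geq0}^{I_\sigma}\ \Big|\ \sum_{i\in I_\sigma}N_i\alpha_i=1\Big\}.
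\]
We write $\Sk(\cX)_e$ for the finite set of points whose coordinates lie in $(1/e)\Z$; points with integer coordinates are called integral. We put $g_\sigma=\gcd\{N_i\mid i\in I_\sigma\}$. The Lebesgue measure $\lambda_\sigma$ on $\sigma$ is normalized by the lattice
\[
\Lambda_\sigma=\Big\{a\in\Z^{I_\sigma}\ \Big|\ \sum N_ia_i=0\Big\};
\]
it is a Dirac mass if $\sigma$ is a vertex.

Let $\dv_{\cX}(\theta)$ be the divisor of $\theta$ as a rational section of $\omega_{\cX/R}(\cX_{k,\mathrm{red}}-\cX_k)^{\otimes m}$. Its horizontal part is effective. For $x\in\Sk(\cX)$ we have
\begin{equation}\label{eq:weight}
\wt_\theta(x)=v(g(x))/m,
\end{equation}
where $g$ is a local equation of $\dv_{\cX}(\theta)$ at the specialization of $x$ \cite[4.4.1, 4.4.2]{JN}. For any divisorial point $x$ of $X^{\an}$, we have
\begin{equation}\label{eq:retract}
\wt_\theta(x)\geq\wt_\theta(\rho_{\cX}(x)),\quad\text{with equality if and only if }x\in\Sk(\cX);
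\end{equation}
see~\cite[\S\S4.2--4.3]{MN}. The minimum of $\wt_\theta$ on $\Sk(\cX)$ is denoted by $\wt_{\min}(X,\theta)$, and $\Sk(X,\theta)$ is the set where it is attained. Finally, $\tdeg_K(x)$ denotes the degree of the tame closure of $K$ in the completed residue field of $x$.

\subsection{Tame base change}
Skeleta, integral points and formula~\eqref{eq:weight} extend to proper models that are log regular in the sense of~\cite{Ka}. Such a model is called \emph{split} if all multiplicities of its special fiber are powers of $p$ and all its open strata are geometrically irreducible. We use the following facts.

\begin{prop}[Jonsson--Nicaise]\label{prop:JN}
Let $\cX$ be a log regular proper model of $X$, let $K'\in\cE^t_K$, and let $\cX'$ be the normalization of the base change of $\cX$ to the valuation ring of $K'$.
\begin{enumerate}
\item\label{it:bc} The model $\cX'$ is log regular, and $\dv_{\cX'}(\theta)$ is the pullback of $\dv_{\cX}(\theta)$. We have $\Sk(\cX')=\pr^{-1}(\Sk(\cX))$. The integral points of $\Sk(\cX')$ are the points above $\Sk(\cX)_e$, and the weight function on $\Sk(\cX')$ is $e\cdot\wt_\theta\circ\pr$.
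\item\label{it:tdeg} The function $\tdeg_K$ is finite and constant on each open face of $\Sk(\cX)$. For $x\in\Sk(\cX)$ we have $\tdeg_K(x)=\sum_{\pr(y)=x}\tdeg_{K'}(y)$.
\item\label{it:tor} A regular subdivision of the fan of $\cX$ defines an snc-model $\cY\to\cX$, called a toroidal resolution. It has the same skeleton, the same sets $\Sk(\cdot)_e$ and the same retraction as $\cX$, and $\dv_{\cY}(\theta)$ is the pullback of $\dv_{\cX}(\theta)$. Each open stratum of $\cY_k$ is a torsor under a split torus over an open stratum of $\cX_k$.
\item\label{it:split} For a suitable $K'$, the model $\cX'$ is split. If $\cX$ is split, then $\tdeg_K=1$ on $\Sk(\cX)$ and, for every $K'$, the open strata of $\cX'_{k'}$ are the base changes to $k'$ of those of $\cX_k$.
\end{enumerate}
\end{prop}
\begin{proof}
All references are to~\cite{JN}. For~\eqref{it:bc}, see 3.2.1, 3.3.1, 4.2.1, 4.5.1 and the proof of 7.3.1(1). For~\eqref{it:tdeg}, see 5.3.3. For~\eqref{it:tor}, see 3.3.1, 4.1.2 and 5.1.2; the description of the strata comes from the construction in~\cite[9.9]{Ka}. For~\eqref{it:split}, see 3.2.3, 5.3.3 and the proof of 4.2.2.
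\end{proof}

\subsection{Weak N\'eron models}\label{ss:neron}
With the same notation, let $\cY$ be a toroidal resolution of $\cX'$. It is regular and proper, so its smooth locus is a weak N\'eron model of $X\otimes_KK'$ by~\cite[3.1/2]{BLR}. In particular, every $K'$-point of $X$ specializes to the smooth locus.

The equation $\sum N_ia_i=1$ has a solution in positive integers only if there is a single index $i$ and $N_i=1$. Hence the integral points $y$ of $\Sk(\cX')=\Sk(\cY)$ are the vertices of multiplicity one. The corresponding open strata $F_y$ are the connected components of the special fiber of the weak N\'eron model. The multiplicity of $\dv_{\cY}(\theta)$ along $F_y$ is $me\cdot\wt_\theta(\pr(y))$.

\section{The tame minimal locus}\label{sec:sigma}
\subsection{Adapted models}
We call an snc-model $\cX$ \emph{adapted} if the horizontal part of $\dv_{\cX}(\theta)$ contains no open stratum of $\cX_k$. By~\eqref{eq:weight}, the weight function is then affine on every face. A toroidal resolution of an adapted model is adapted, by Proposition~\ref{prop:JN}\eqref{it:tor}. The next lemma is proved in the same way as~\cite[6.2.3]{JN}.

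\begin{lemma}\label{lem:adapted}
Every snc-model has an adapted toroidal resolution.
\end{lemma}
\begin{proof}
Let $H$ be the horizontal part of $\dv_{\cX}(\theta)$. Evaluating the valuation of a local equation of $H$ defines a function $v_H$ on $\Sk(\cX)$, which is piecewise rational affine~\cite[3.2.2]{MN}. Choose a toroidal resolution $\cY$ such that $v_H$ is affine on the faces of $\Sk(\cY)$. Write the pullback of $H$ as $V+H'$, with $V$ vertical and $H'$ horizontal. The function $v_{H'}=v_H-v_V$ is affine on each face and vanishes at the vertices, so it is zero. If $H'$ contained an open stratum, then $v_{H'}$ would be positive on the corresponding open face.
\end{proof}

\subsection{Definition and invariance}
A face $\sigma$ of $\Sk(\cX)$ is \emph{tame} if $g_\sigma$ is prime to $p$. The set $\Sk(\cX)\cap X^t$ is the union of the closed tame faces, and it is non-empty because $X(K^t)\neq\emptyset$ \cite[4.3.4, 4.3.5, 4.3.8]{JN}. A face of a tame face need not be tame.

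\begin{definition}
We denote by $w$ the minimum of $\wt_\theta$ on $\Sk(\cX)\cap X^t$. The \emph{tame minimal locus} of $(X,\theta)$ is
\[
\Sigma=\{x\in\Sk(\cX)\cap X^t\mid\wt_\theta(x)=w\}.
\]
\end{definition}

If $\cX$ is adapted, then $\Sigma$ is the union of those faces of tame faces all of whose vertices have weight $w$.

\begin{prop}\label{prop:sigma}
The number $w$ and the set $\Sigma$ do not depend on $\cX$. If $w=\wt_{\min}(X,\theta)$, then $\Sigma=\Sk(X,\theta)\cap X^t$. Otherwise $\Sk(X,\theta)\cap X^t$ is empty.
\end{prop}
\begin{proof}
Let $\cX_1$ and $\cX_2$ be snc-models, with invariants $w_1,\Sigma_1$ and $w_2,\Sigma_2$. By Lemma~\ref{lem:adapted} we may assume that they are adapted. Then the divisorial points are dense in $\Sigma_1$; let $x$ be one of them. The map $\rho_{\cX_2}$ is continuous and preserves tame divisorial points~\cite[4.3.3]{JN}, so it preserves $X^t$. By~\eqref{eq:retract},
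\[
w_2\leq\wt_\theta(\rho_{\cX_2}(x))\leq\wt_\theta(x)=w_1 .
\]
By symmetry $w_1=w_2$. Equality in~\eqref{eq:retract} then gives $x\in\Sigma_2$. Thus $\Sigma_1\subset\Sigma_2$, and the two sets are equal by symmetry. The other assertions follow from the definitions.
\end{proof}

\section{Lattice points near the tame minimal locus}\label{sec:lattice}
In this section $\cX$ is an adapted snc-model.

\subsection{Definitions}
Let $N$ be the least common multiple of $p$ and the multiplicities $N_i$. Write $N=PN'$, where $P$ is a power of $p$ and $N'$ is prime to $p$. For $r\in(\Z/P\Z)^\times$, let $\hat r\in\Z/N\Z$ be the class that is congruent to $r$ modulo $P$ and to $0$ modulo $N'$.

Let $\sigma$ be a tame face. Its vertices have weight at least $w$. Let $\sigma_0$ be the face, possibly empty, spanned by its vertices of weight $w$, and let $J_\sigma\subset I_\sigma$ index the other vertices. Let $t_\sigma$ be the value of $\tdeg_K$ on the interior of $\sigma$. The \emph{excess} of $b\in\Z_{>0}^{J_\sigma}$ is
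\[
\ex(b)=\sum_{i\in J_\sigma}b_iN_i\,(\wt_\theta(x_i)-w).
\]
This linear form has positive coefficients, so only finitely many $b$ have excess below a given bound. If $\sigma_0$ is non-empty, we set
\[
B_\sigma(r)=\Big\{b\in\Z_{>0}^{J_\sigma}\ \Big|\ \sum_{i\in J_\sigma}N_ib_i\equiv\hat r\bmod g_{\sigma_0}\Big\}.
\]
This set is non-empty. Indeed, the $N_i$ with $i\in J_\sigma$ generate the same subgroup of $\Z/g_{\sigma_0}\Z$ as $g_\sigma$, and $g_\sigma$ divides $N'$ because $\sigma$ is tame. If $J_\sigma$ is empty, then $B_\sigma(r)$ consists of the empty tuple, which has excess zero.

\begin{definition}\label{def:data}
Let $\mathcal T_d$ be the set of tame faces $\sigma$ such that $\sigma_0$ is non-empty of dimension $d$, and let $D=\{d\mid\mathcal T_d\neq\emptyset\}$. For $d\in D$ and $r\in(\Z/P\Z)^\times$, set
\begin{align*}
j_r(d)&=\min\{\ex(b)\mid\sigma\in\mathcal T_d,\ b\in B_\sigma(r)\},\\
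\lambda_{r,d}&=\sum_{\sigma\in\mathcal T_d}t_\sigma\cdot\#\{b\in B_\sigma(r)\mid\ex(b)=j_r(d)\}\cdot\lambda_{\sigma_0}.
\end{align*}
We denote by $d_r$ the largest element of $D$ at which $j_r$ is minimal.
\end{definition}

The faces $\sigma_0$ cover $\Sigma$, so $\max D=\dim\Sigma$. Each $\lambda_{r,d}$ is non-zero.

\subsection{Equidistribution of the layers}
Let $e\equiv\hat r\bmod N$. If an open face $\sigma$ meets $\Sk(\cX)_e$, then $g_\sigma$ divides $e$, so $\sigma$ is tame. For $\sigma\in\mathcal T_d$ and $b\in\Z_{>0}^{J_\sigma}$, let $S(\sigma,b,e)$ be the set of points $\alpha\in\Sk(\cX)_e$ in the interior of $\sigma$ such that $\alpha_i=b_i/e$ for all $i\in J_\sigma$. Since $\wt_\theta(\alpha)=\sum N_i\alpha_i\wt_\theta(x_i)$ on $\sigma$, we have
\begin{equation}\label{eq:excess}
e(\wt_\theta-w)=\ex(b)\quad\text{on }S(\sigma,b,e).
\end{equation}

\begin{lemma}\label{lem:layer}
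The set $S(\sigma,b,e)$ has at most $e^d$ elements, and it is empty unless $b\in B_\sigma(r)$. For fixed $b\in B_\sigma(r)$, we have
\[
e^{-d}\sum_{x\in S(\sigma,b,e)}\delta_x\longrightarrow\lambda_{\sigma_0}
\]
as $e\to\infty$ in the class $\hat r$.
\end{lemma}
\begin{proof}
Put $e'=e-\sum_{i\in J_\sigma}N_ib_i$. The points of $S(\sigma,b,e)$ are the points $(a/e,b/e)$, where $a\in\Z_{>0}^{I_{\sigma_0}}$ satisfies $\sum N_ia_i=e'$. Such an $a$ is determined by $d$ of its coordinates, and these lie between $1$ and $e$. The equation has an integer solution if and only if $g_{\sigma_0}$ divides $e'$, that is, if and only if $b\in B_\sigma(r)$.

In that case the integer solutions form a coset of $\Lambda_{\sigma_0}$. For $e'>0$, the points $a/e'$ are therefore the points of a coset of $(1/e')\Lambda_{\sigma_0}$ that lie in the interior of $\sigma_0$. Convergence of Riemann sums gives $(e')^{-d}\sum_a\delta_{a/e'}\to\lambda_{\sigma_0}$. Now $e'/e\to1$, and the distance in $\sigma$ between $(a/e',0)$ and $(a/e,b/e)$ is $O(1/e)$, uniformly in $a$. Since test functions are uniformly continuous on $\sigma$, the lemma follows.
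\end{proof}

\subsection{Weighted sums}
For a real number $Q\geq2$, define
\begin{equation}\label{eq:s}
s_{e,Q}=\sum_{x\in\Sk(\cX)_e}\tdeg_K(x)\,Q^{-e\,\wt_\theta(x)}\,\delta_x .
\end{equation}

\begin{prop}\label{prop:sum}
Let $e\to\infty$ in the class $\hat r$ and let $Q\to\infty$, at arbitrary rates. Then
\[
Q^{ew}s_{e,Q}=\sum_{d\in D}e^dQ^{-j_r(d)}\lambda_{r,d}+o\Big(\sum_{d\in D}e^dQ^{-j_r(d)}\Big).
\]
\end{prop}
\begin{proof}
We treat the interior of each tame face $\sigma$ separately. Suppose first that $\sigma\in\mathcal T_d$, and put $j=j_r(d)$. By~\eqref{eq:excess}, the contribution of $\sigma$ to $e^{-d}Q^{j}Q^{ew}s_{e,Q}$ is
\[
t_\sigma\sum_{b\in B_\sigma(r)}Q^{j-\ex(b)}\,e^{-d}\sum_{x\in S(\sigma,b,e)}\delta_x .
\]
By Lemma~\ref{lem:layer}, each of the finitely many terms with $\ex(b)=j$ tends to $t_\sigma\lambda_{\sigma_0}$. The other terms have total mass at most $t_\sigma\sum_{\ex(b)>j}Q^{j-\ex(b)}$. This bound does not depend on $e$. It tends to zero as $Q\to\infty$ by dominated convergence, because $\sum_b2^{-\ex(b)}$ is finite.

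Suppose next that $\sigma_0$ is empty. Then $\wt_\theta-w\geq c$ on $\sigma$ for some $c>0$, and the interior of $\sigma$ contains at most $e^n$ points of $\Sk(\cX)_e$. Fix $d\in D$ and put $j=j_r(d)$. Once $ce\geq j$, the contribution of $\sigma$ to $Q^{ew}s_{e,Q}$ has mass at most
\[
t_\sigma e^nQ^{-ce}\leq t_\sigma e^n2^{j-ce}Q^{-j}=o(Q^{-j}).\qedhere
\]
\end{proof}

\section{Limits of pluricanonical measures}\label{sec:padic}
In this section $k$ is finite. We keep the adapted model $\cX$ and the data of Definition~\ref{def:data}.

\subsection{Comparison with a discrete measure}
\begin{prop}\label{prop:compare}
Along $\cE^t_K$, we have $m_{K'}=s_{e,Q}+o(\|s_{e,Q}\|)$.
\end{prop}
\begin{proof}
The vertical model functions, that is, the absolute values of local equations of vertical effective Cartier divisors on proper models, span a dense subspace of $\mathcal C^0(X^{\an},\R)$ that contains the constants~\cite[6.2.2]{JN}. We will show that, for each such function $\phi$ and all sufficiently large $K'$,
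\begin{equation}\label{eq:compare}
\int\phi\,dm_{K'}=\int\phi\,ds_{e,Q}+O\big(Q^{-1/2}\|s_{e,Q}\|\big).
\end{equation}
The case of a constant function gives $\|m_{K'}\|/\|s_{e,Q}\|\to1$, and the proposition then follows by uniform approximation.

The measure $s_{e,Q}$ does not change if $\cX$ is replaced by a toroidal resolution. By~\cite[6.2.3]{JN}, we may therefore assume that there is a closed subset $A$ of $\cX_k$, containing no open stratum, such that $\phi=\phi\circ\rho_{\cX}$ at all points that do not specialize to $A$. Let $H$ be the horizontal part of $\dv_{\cX}(\theta)$. As $\cX$ is adapted, we may enlarge $A$ so that it contains $H\cap\cX_k$.

Choose $L\in\cE^t_K$ such that the normalized base change $\cX_L$ is split. Let $K'\supset L$, and define $\cX'$, $\cY$ and the strata $F_y$ as in Section~\ref{ss:neron}. Fix an integral point $y$ of $\Sk(\cX')$ and put $x=\pr(y)$. By Proposition~\ref{prop:JN}, the $n$-dimensional variety $F_y$ is a torsor under a split torus over the base change to $k'$ of an open stratum $E$ of $\cX_L$. Hence every fiber of $F_y(k')\to E(k')$ has $(Q-1)^{n-\dim E}$ elements. The stratum $E$ is geometrically irreducible, and the preimage of $A$ is a proper closed subset of $E$. By the Lang--Weil estimates~\cite{LW},
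\[
|F_y(k')|=Q^n\big(1+O(Q^{-1/2})\big),
\]
and $O(Q^{n-1})$ of these points lie above $A$. The implied constants depend neither on $K'$ nor on $y$, because there are only finitely many strata $E$.

Let $\xi\in F_y(k')$. The model $\cY$ is smooth at $\xi$, so the set $U_\xi$ of $K'$-points specializing to $\xi$ is a polydisc of volume $Q^{-n}$ in \'etale coordinates. Let $\tau$ be a uniformizer of $K'$. Near $\xi$, the form $\theta$ is the product of $\tau^{me\,\wt_\theta(x)}$, a local equation of $H$, and a generator of the $m$-th power of the relative canonical bundle. Thus $U_\xi$ has mass at most $Q^{-n-e\,\wt_\theta(x)}$, with equality if $\xi$ does not lie above $A$.

The image of $U_\xi$ in $X^{\an}$ retracts to $x$. Indeed, its points specialize to the same open stratum of $\cX_k$ as $x$, and near $\xi$ a local equation of a component of $\cX_k$ is a unit times a power of $\tau$. So $\phi=\phi(x)$ on $U_\xi$ if $\xi$ does not lie above $A$. Since $\phi$ is bounded, the integral of $\phi$ over the union of the sets $U_\xi$, for $\xi\in F_y(k')$, equals
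\[
Q^{-e\,\wt_\theta(x)}\big(\phi(x)+O(Q^{-1/2})\big).
\]

As $y$ and $\xi$ vary, the sets $U_\xi$ partition $X(K')$. By parts~\eqref{it:bc}, \eqref{it:tdeg} and~\eqref{it:split} of Proposition~\ref{prop:JN}, the point $x$ runs through $\Sk(\cX)_e$, and exactly $\tdeg_K(x)$ points $y$ lie above it. Summing over $y$ gives~\eqref{eq:compare}.
\end{proof}

\subsection{The expansion and its accumulation points}
Let $\cE_r$ be the set of $K'\in\cE^t_K$ with $e\equiv r\bmod P$. It is cofinal in $\cE^t_K$, and along it we eventually have $e\equiv\hat r\bmod N$. Propositions~\ref{prop:sum} and~\ref{prop:compare} therefore give the following precise form of the Main Theorem.

\begin{theorem}\label{thm:main}
With the data of Definition~\ref{def:data}, we have
\[
Q^{ew}m_{K'}=\sum_{d\in D}e^dQ^{-j_r(d)}\lambda_{r,d}+o\Big(\sum_{d\in D}e^dQ^{-j_r(d)}\Big)
\]
along $\cE_r$.\qed
\end{theorem}

For a non-zero measure $\mu$, write $[\mu]=\mu/\|\mu\|$. Let $\Pi_r$ be the lower convex hull of the points $(d,j_r(d))$ with $d\in D$ and $d\geq d_r$. It is either a single point or a polygon whose edges have positive slopes.

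\begin{theorem}\label{thm:acc}
The accumulation points of $[m_{K'}]$ along $\cE_r$ are exactly the following measures:
\begin{enumerate}
\item the measures $[\lambda_{r,d}]$, where $(d,j_r(d))$ is a vertex of $\Pi_r$;
\item the measures
\[
\Big[\sum_{(d,j_r(d))\in S}c^d\lambda_{r,d}\Big],
\]
where $S$ is an edge of $\Pi_r$ and $c$ is a positive real number.
\end{enumerate}
If $S$ has slope $\kappa$, the second measure is the limit whenever $e/Q^\kappa\to c$.
\end{theorem}
\begin{proof}
Suppose that $e/Q^\kappa\to c\in(0,\infty)$, where $\kappa$ is the slope of $S$. We have
\[
e^dQ^{-j_r(d)}=(e/Q^\kappa)^d\,Q^{\kappa d-j_r(d)} .
\]
The function $\kappa d-j_r(d)$ on $D$ is maximal exactly when $(d,j_r(d))\in S$. Since $Q\to\infty$, the last assertion follows from Theorem~\ref{thm:main}.

Now consider any subnet. After refining it, we may assume that $e/Q^\kappa$ converges in $[0,\infty]$ for every slope $\kappa$ of $\Pi_r$. If one of the limits is finite and positive, we are in the previous case. Otherwise there is a vertex $(\ell,j_r(\ell))$, with adjacent slopes $\kappa_-<\kappa_+$, such that $e/Q^{\kappa_-}\to\infty$ and $e/Q^{\kappa_+}\to0$. Here we set $\kappa_-=0$ for the first vertex, and we omit $\kappa_+$ for the last one. By convexity and the definition of $d_r$, we have $j_r(d)-j_r(\ell)\geq\kappa_\pm(d-\ell)$ for all $d\in D$. Hence
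\[
\frac{e^dQ^{-j_r(d)}}{e^\ell Q^{-j_r(\ell)}}\leq\big(e/Q^{\kappa_\pm}\big)^{d-\ell}.
\]
Using $\kappa_-$ for $d<\ell$ and $\kappa_+$ for $d>\ell$, we see that this ratio tends to zero for $d\neq\ell$. So $[m_{K'}]\to[\lambda_{r,\ell}]$.

It remains to show that all the listed measures occur. This is clear if $\Pi_r$ is a point. Otherwise, fix $S$, $c$ and $L\in\cE^t_K$. Let $L_1/L$ be unramified with a large residue field, of cardinality $Q$. Choose a positive multiple $e$ of $e(L/K)$ with $e\equiv r\bmod P$ and $|e-cQ^\kappa|\leq P\,e(L/K)$. Let $K'$ be a totally ramified extension of $L_1$ of degree $e/e(L/K)$. Then $K'$ lies in $\cE_r$ and contains $L$, and $e/Q^\kappa$ is as close to $c$ as we wish. This gives the measures in~(2). Those in~(1) are their limits as $c\to0$ or $c\to\infty$, and the set of accumulation points is closed.
\end{proof}

\begin{cor}\label{cor:conv}
The measures $[m_{K'}]$ converge along $\cE_r$ if and only if $d_r=\dim\Sigma$. This always holds for curves. If $\Sigma$ contains a tame face of dimension $d=\dim\Sigma$, then along the whole of $\cE^t_K$ we have
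\[
e^{-d}Q^{ew}m_{K'}\longrightarrow\sum_\sigma t_\sigma\lambda_\sigma,
\]
where $\sigma$ runs through the tame $d$-dimensional faces of $\Sigma$.
\end{cor}
\begin{proof}
Measures $\lambda_{r,d}$ of different dimensions are not proportional. By Theorem~\ref{thm:acc} and compactness of the space of probability measures, convergence along $\cE_r$ is thus equivalent to $\Pi_r$ being a point, that is, to $d_r=\dim\Sigma$.

Excess zero occurs only for the tame faces $\sigma$ with $\sigma=\sigma_0$, which are the tame faces contained in $\Sigma$. If there is one of dimension $d=\dim\Sigma$, then $j_r(d)=0$, $d_r=d$ and $\lambda_{r,d}=\sum t_\sigma\lambda_\sigma$ for every $r$. The corresponding term dominates in Theorem~\ref{thm:main}.

For a curve, either $\dim\Sigma=0$ or $\Sigma$ contains an edge. Such an edge is tame, because it lies in a tame face and is a maximal face of $\Sk(\cX)$.
\end{proof}

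\subsection{Comparison with the theorem of Jonsson and Nicaise}
Let $\Sk^t(X,\theta)$ be the union of the closed tame faces contained in $\Sk(X,\theta)$. Let $d^t$ be its dimension, with $d^t=-1$ if it is empty. Theorem 6.6.2(1) of~\cite{JN} states that
\[
\nu^t_{K'}=e^{-d^t}\,Q^{e\,\wt_{\min}(X,\theta)}\,m_{K'}
\]
converges along $\cE^t_K$ to the sum of the measures $t_\sigma\lambda_\sigma$ over the $d^t$-dimensional faces $\sigma$ of $\Sk^t(X,\theta)$.

\begin{cor}\label{cor:JN}
This statement holds if and only if $\Sk(X,\theta)\cap X^t$ is empty or has dimension $d^t$. In all other cases $\limsup\|\nu^t_{K'}\|=\infty$.
\end{cor}
\begin{proof}
If the intersection is empty, then $\Sk^t(X,\theta)$ is empty and $w>\wt_{\min}(X,\theta)$. Theorem~\ref{thm:main} gives $\nu^t_{K'}\to0$, as asserted. Otherwise $w=\wt_{\min}(X,\theta)$ and the intersection is $\Sigma$, by Proposition~\ref{prop:sigma}. If $\dim\Sigma=d^t$, we apply Corollary~\ref{cor:conv}. If $\dim\Sigma>d^t$, then along $\cE_r$ the mass of $\nu^t_{K'}$ is eventually at least a positive multiple of $eQ^{-j_r(\dim\Sigma)}$. This is unbounded on the fields in $\cE_r$ that are totally ramified over any given $L\in\cE^t_K$.
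\end{proof}

The gap in~\cite{JN} lies in the application of Lemma 6.5.1(2). That lemma discards the contribution of a non-tame face $\sigma$ after division by $e^{\dim\sigma}$, whereas the theorem only divides by $e^{d^t}$.

\begin{example}
Let $p=3$ and let $E$ be the elliptic curve of type IV in~\cite[\S8]{JN}, with N\'eron form $\theta_E$. Its skeleton consists of three edges. They join vertices of multiplicity $1$ and weight $0$ to a vertex of multiplicity $3$ and weight $-1/3$. By Proposition~\ref{prop:compare}, $E(K')$ has mass asymptotic to $3Q^{\lfloor e/3\rfloor}$. Here $d^t=-1$, and $\|\nu^t_{K'}\|\sim3eQ^{\lfloor e/3\rfloor-e/3}$ is unbounded.

The failure is not an artefact of the convention for the empty set. Let $T$ be a Tate curve of type $\mathrm I_3$ and $A$ an abelian surface with good reduction, with N\'eron forms $\theta_T$ and $\theta_A$. On $X=(E\times T)\sqcup A$, take the form $\theta$ given by $\varpi(\theta_E\wedge\theta_T)^{\otimes3}$ and $\theta_A^{\otimes3}$. The product of the snc-model of $E$ with the semistable model of $T$ is log regular. It shows that $\wt_{\min}(X,\theta)=0$, and that $\Sk(X,\theta)$ consists of a circle without tame points in $(E\times T)^{\an}$ and one tame point in $A^{\an}$. Thus $d^t=0$, while $\|\nu^t_{K'}\|\sim1+9eQ^{\lfloor e/3\rfloor-e/3}$.
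\end{example}

\section{Limits of Shilov measures}\label{sec:shilov}
Now $k$ is any perfect field of characteristic $p$. We define $\cE_r$ as before.

\subsection{Shilov measures}
Consider the divisorial points attached to the components of the special fiber of a weak N\'eron model of $X$. Let $\ord_{\min}(X,\theta)$ be the least of their weights. The Shilov measure $\mu_{X,\theta}$ is the sum of $\tdeg_K(x)\delta_x$ over those of the points that have this weight. Both are independent of the weak N\'eron model~\cite[2.3.3, \S7.1]{JN}. We write $\ord_{\min}(K')$ and $\mu_{K'}$ for the invariants of the base change of $(X,\theta)$ to $K'$.

\subsection{Convergence theorem}
\begin{theorem}\label{thm:shilov}
For all sufficiently large $K'\in\cE_r$, we have
\[
\ord_{\min}(K')=ew+j_r(d_r).
\]
The measures $e^{-d_r}\pr_*\mu_{K'}$ converge along $\cE_r$ to the non-zero measure $\lambda_{r,d_r}$, which is supported on $\Sigma$.
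\end{theorem}
\begin{proof}
We use the weak N\'eron model of Section~\ref{ss:neron}. It shows that $\ord_{\min}(K')$ is the minimum of $e\cdot\wt_\theta$ on $\Sk(\cX)_e$. By Proposition~\ref{prop:JN}\eqref{it:tdeg}, the measure $\pr_*\mu_{K'}$ is the sum of $\tdeg_K(x)\delta_x$ over the points where this minimum is attained.

Put $j=j_r(d_r)$. On a tame face with $\sigma_0=\emptyset$, we have $e(\wt_\theta-w)>j$ for large $e$. All other points of $\Sk(\cX)_e$ lie in layers $S(\sigma,b,e)$ with $b\in B_\sigma(r)$, where $e(\wt_\theta-w)=\ex(b)\geq j$. The layers with $\ex(b)=j$ are non-empty for large $e$, by Lemma~\ref{lem:layer}. This proves the first assertion, and shows that
\[
\pr_*\mu_{K'}=\sum_{d\in D}\ \sum_{\sigma\in\mathcal T_d}t_\sigma\sum_{\substack{b\in B_\sigma(r)\\ \ex(b)=j}}\ \sum_{x\in S(\sigma,b,e)}\delta_x .
\]
Only dimensions $d\leq d_r$ contribute. By Lemma~\ref{lem:layer}, the terms with $d<d_r$ have mass $O(e^{d_r-1})$, and the terms with $d=d_r$ give the stated limit.
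\end{proof}

\section{Examples}\label{sec:examples}
In this section $K=\Q_3$. We only consider fields $K'\in\cE^t_K$ that contain $\sqrt3$ and $\sqrt{-1}$, so that $e\equiv2$ or $4\bmod6$. We write $\tau$ for a uniformizer of $K'$, and $\ord=e\cdot v$.

\subsection{Volumes on plane curves}
We compute volumes directly from Newton polygons; see~\cite{Do} for the related theory of models.

\begin{lemma}\label{lem:plane}
Let $G\in K[x,y]$ and $(a,b)\in\Z^2$. Write $G(\tau^ax,\tau^by)=\tau^TG_0(x,y)$, where $G_0$ has integral coefficients and non-zero reduction $\overline G_0$. Suppose that $d\overline G_0$ vanishes nowhere on the zero locus $Z$ of $\overline G_0$ in $\mathbb G_{m,k'}^2$. Then the set of $K'$-points of $G=0$ with $(\ord\,x,\ord\,y)=(a,b)$ has volume
\[
Q^{-(a+b-T)}\cdot Q^{-1}|Z(k')|
\]
with respect to the form $dx\wedge dy/dG$.
\end{lemma}
\begin{proof}
After the substitution, the form becomes $\tau^{a+b-T}dx\wedge dy/dG_0$. The scheme $G_0=0$ is smooth along $Z$, and $dx\wedge dy/dG_0$ generates its relative canonical bundle there. Each point of $Z(k')$ contributes a disc of volume $Q^{-1}$ for this generator.
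\end{proof}

In the tables below, a row with coefficient $c$ and exponent $u$ contributes the volume $(c+o(1))Q^{-u}$ for each pair $(a,b)$ in that row, uniformly as $Q\to\infty$.

\subsection{Dependence on the ramification index modulo $p$}
Let $X$ be the projective closure of $G=x^3y+xy^3-3x+9=0$. It meets the line at infinity in four distinct points, so it is smooth there. At an affine singular point we would have $x\neq0$, and the equations $G_y=G_x=G=0$ would give in turn $x^2=-3y^2$, $y^3=-3/8$ and $x=4$. These are incompatible. So $X$ is a smooth quartic, and $\theta=dx\wedge dy/dG$ is a regular form.

The four monomials have orders $3a+b$, $a+3b$, $e+a$ and $2e$. At a point of $X$, the least of these occurs twice. The second and third are never equal, since $3\nmid e$. This leaves four cases. In each of them, $\overline G_0$ is a binomial that satisfies the hypothesis of Lemma~\ref{lem:plane}.
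\[
\begin{array}{l|l|c|c}
\text{monomials}&\text{range}&\text{coefficient}&\text{exponent}\\ \hline
x^3y,\ 3x& b>e/3,\ b\text{ even},\ a=(e-b)/2&1&b-e\\
x^3y,\ xy^3& b<e/3,\ a=b&2&-2b\\
3x,\ 9& b>e/3,\ a=e&1&b-e\\
xy^3,\ 9& b<e/3,\ a=2e-3b&1&-2b
\end{array}
\]
Each row is a geometric series, dominated by the admissible value of $b$ closest to $e/3$. For this value, $v(x)=a/e$ tends to $1/3$ in the first two rows and to $1$ in the last two.

If $e\equiv4\bmod6$, the least exponent is $(2-2e)/3$ in all four rows. If $e\equiv2\bmod6$, it is $(1-2e)/3$ in the third row and $(4-2e)/3$ in the others. The image of $m_{K'}$ under the continuous map $v(x)\colon X^{\an}\to[-\infty,\infty]$ is therefore
\begin{align*}
&Q^{(2e-2)/3}\big(3\delta_{1/3}+2\delta_1+o(1)\big)&&\text{if }e\equiv1\bmod3,\\
&Q^{(2e-1)/3}\big(\delta_1+o(1)\big)&&\text{if }e\equiv2\bmod3 .
\end{align*}
Comparison with Theorem~\ref{thm:main} gives $w=-2/3$ and $\dim\Sigma=0$. By Theorem~\ref{thm:shilov}, the images of the Shilov measures tend to $3\delta_{1/3}+2\delta_1$ and to $\delta_1$, respectively. So the behavior predicted in~\cite[\S8]{JN} does occur on an actual curve.

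\subsection{Jumps of the dimension}
Consider the smooth projective curves of genus two
\[
C\colon y^2=x^5+x^3+3,\qquad C'\colon y^2=x^6+x^2+3 .
\]
For $i=1,2$, let $\alpha_i$ and $\beta_i$ be the forms $x^{i-1}dx/y$ on $C$ and $C'$. Lemma~\ref{lem:plane} applies to every pair $(a,b)$; for $C$, this uses that $3a\neq e$. It gives the following volumes for $\alpha_i$ (left) and $\beta_i$ (right).
\[
\begin{array}{l|c|c}
\text{range}&\text{coeff.}&\text{exponent}\\ \hline
a>e/3&2&ia-e/2\\
0<a<e/3,\ 2|a&1&(i-\frac32)a\\
a=b=0&1&0\\
a=0,\ b>0&2&b\\
a<0,\ 2|a&1&(i-\frac52)a
\end{array}
\qquad
\begin{array}{l|c|c}
\text{range}&\text{coeff.}&\text{exponent}\\ \hline
a>e/2&2&ia-e/2\\
a=b=e/2&1&(i-1)a\\
a=e/2<b&2&(i-2)a+b\\
0<a<e/2&2&(i-1)a\\
a=b=0&1&0\\
a=0,\ b>0&4&b\\
a<0&2&(i-3)a
\end{array}
\]
In the rows where $b$ is not mentioned, it is determined by $a$.

Put $j=1/3$ if $e\equiv2\bmod3$, and $j=2/3$ if $e\equiv1\bmod3$. For $\alpha_1$, the first two rows both have least exponent $j-e/6$. So the measure of $\alpha_1$ has mass asymptotic to $3Q^{e/6-j}$, and it concentrates at $v(x)=1/3$. The measure of $\alpha_2$ has mass asymptotic to $1$, and it concentrates at $v(x)=0$. The masses for $\beta_1$ and $\beta_2$ are asymptotic to $e$ and to $1$.

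On $X=C\times C'$, let $\theta=\theta_1+\theta_2$, where
\[
\theta_1=3\,(\alpha_1\wedge\beta_1)^{\otimes6},\qquad\theta_2=(\alpha_2\wedge\beta_2)^{\otimes6}.
\]
Let $u$, $u_1$, $u_2$ be the measures on $X(K')$ attached to $\theta$, $\theta_1$, $\theta_2$. The masses of $u_1$ and $u_2$ are asymptotic to $3eQ^{-j}$ and $1$. The ultrametric inequality gives
\[
|u-u_1-u_2|\leq2\min(u_1,u_2).
\]
Let $x$ be the coordinate on $C$. We bound $\min(u_1,u_2)$ by $u_1$ where $v(x)<1/6$, and by $u_2$ elsewhere. This shows that its mass is $o(\|u_1\|+\|u_2\|)$. Hence the image of $m_{K'}$ under $v(x)$ is
\[
\delta_0+3eQ^{-j}\delta_{1/3}+o(1+eQ^{-j}).
\]
In each of the two residue classes of $e$, every convex combination of $\delta_0$ and $\delta_{1/3}$ is an accumulation point of the normalized images. The polygon $\Pi_r$ is the segment from $(0,0)$ to $(1,j)$.

The number of jumps is unbounded as the dimension grows. Put $h_d=d(d+1)/2$ and $X=C^{h_s}\times(C')^s$. For $0\leq d\leq s$, let $\eta_d$ be the exterior product of $\alpha_1$ on the first $h_d$ copies of $C$, of $\beta_1$ on the first $d$ copies of $C'$, and of $\alpha_2$ or $\beta_2$ on the remaining factors. Let $\theta=\sum_d3^{h_d}\eta_d^{\otimes6}$. The measures of the summands concentrate on disjoint closed sets, so the same argument gives
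\[
\|m_{K'}\|\sim\sum_{d=0}^s3^{h_d}e^dQ^{-jh_d}.
\]
Thus $\Pi_r$ has $s$ edges, of slopes $j,2j,\ldots,sj$.

\subsection{Limits outside the Kontsevich--Soibelman skeleton}\label{ss:off}
Let $X$ be the smooth projective curve of genus four
\[
y^2=(x^3-3)^3-3^6,
\]
which has a rational point at infinity, and let $\theta=dx/y$. If $x\in K'$ has order $a$, then $\ord(x^3-3)=\min(3a,e)$, so that $\ord\,y=\frac32\min(3a,e)$. Therefore
\[
\|m_{K'}\|\leq2\sum_{a\in\Z}Q^{-a+\frac32\min(3a,e)}=O(Q^{7e/6}),
\]
and Theorem~\ref{thm:main} gives $w\geq-7/6$.

Now take a toric snc-model of the $x$-line with a component $E$ on which $v(x)=1/3$. This component has multiplicity $3$, the function $x^3/3$ is a coordinate on it, and $dx/x$ has weight $0$ there. Blow up the point $x^3/3=1$ of $E$. The exceptional curve has multiplicity $3$. At the associated divisorial point, $dx/x$ has weight $1/3$, while $v(x)=1/3$ and $v(x^3-3)=4/3$. Hence $v(y)=2$ at a point of $X^{\an}$ above it. The cover $X\to\mathbb P^1$ has degree two, so it is tamely ramified at that point and preserves weights. The weight of $\theta$ there is $1/3+1/3-2=-4/3$, which is less than $w$.

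By Proposition~\ref{prop:sigma}, the set $\Sk(X,\theta)\cap X^t$ is empty. All the limits in Theorems~\ref{thm:acc} and~\ref{thm:shilov} are thus supported outside $\Sk(X,\theta)$.

\section{Further questions}
The measures $m_{K'}$ and $\mu_{K'}$ are defined without resolution of singularities, and one would like to prove the Main Theorem in that generality. Our argument uses the snc-model to describe weak N\'eron models over all tame extensions by a finite amount of data, and we have no substitute for this.

It would also be interesting to know which polygons $\Pi_r$ occur in a given dimension, and whether a polygon with more than one vertex can occur for a geometrically connected variety with trivial canonical bundle. The connected examples of Section~\ref{sec:examples} make essential use of the freedom to add pluricanonical forms.

\end{document}
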